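\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Larger subspace codes in $\PG(2n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(2n,M,4;n)_q$ constant--dimension subspace code is a set of $M$ projective $(n-1)$--spaces of $\PG(2n-1,q)$, no two of which share a projective $(n-2)$--space. For every $n\ge5$ and every prime power $q$ we construct such a code with $M>q^{n^2-n}+\gb{n}{2}q^{n^2-3n}$. This improves the bounds of Cossidente and Pavese and all their later refinements known to us. For $n=4$ we obtain
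$M=q^{12}+q^5(q^2+q+1)+q^2(q^2+1)^2(q^2+q+1)+1$,
which exceeds by $q^7+q^6+q^5$ the largest size of a code containing a lifted MRD code. In particular there is an $(8,5021,4;4)_2$ code.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $V$ be a vector space of dimension $r$ over $\GF(q)$. The {\em subspace distance} between two $k$--subspaces $U,U'$ of $V$ is $2k-2\dim(U\cap U')$. An $(r,M,2\delta;k)_q$ {\em constant--dimension subspace code} is a set of $M$ subspaces of dimension $k$, any two of which meet in dimension at most $k-\delta$. The largest possible $M$ is denoted by $\cA_q(r,2\delta;k)$. These codes are used for error correction in random network coding \cite{KK}, and a survey of bounds and constructions is given in \cite{survey}. From now on all dimensions are vector dimensions, so that points, lines and solids have dimension $1$, $2$ and $4$.

We are mainly concerned with $\cA_q(2n,4;n)$. A set of linear maps between two $n$--dimensional spaces, any two of which differ by a map of rank at least $2$, has at most $q^{n^2-n}$ elements. The sets of this size are the {\em maximum rank distance} (MRD) codes \cite{Delsarte,Gabidulin}. The graphs of the maps of an MRD code form a {\em lifted MRD code} \cite{SKK}, which is a $(2n,q^{n^2-n},4;n)_q$ code whose members are disjoint from a fixed $n$--subspace $S$. In the other direction, counting $(k-1)$--subspaces gives
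\begin{equation}\label{packing}
\cA_q(r,4;k)\le \gb{r}{k-1}\Big/\gb{k}{1},
\end{equation}
where $\gb{r}{k}$ is the number of $k$--subspaces of $V$.

Cossidente and Pavese \cite{CP} enlarged a lifted MRD code by the words of rank at most $n-2$ of a second MRD code, lifted with respect to a complement $S'$ of $S$. They then added generators of hyperbolic quadrics and some further subspaces. We call the union of the two lifted parts the {\em parallel code}; see also \cite{XC}. For $n\ge5$, the best later codes known to us arise from the parallel code by inserting subspaces that meet both $S$ and $S'$ in at least a line \cite{CKMP,Kurz,LCWT}. For $n=4$, codes of size
\begin{equation}\label{old}
q^{12}+q^2(q^2+1)^2(q^2+q+1)+1
\end{equation}
are constructed in \cite{ES,CP}, and Etzion and Silberstein \cite{ES} proved that no larger $(8,M,4;4)_q$ code contains a lifted MRD code. To our knowledge \eqref{old} has not been exceeded for any $q\ge3$. For $q=2$ it equals $4797$, and computer searches have gained only a few codewords, for example $4801$ in \cite{BOW}.

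In this paper both results of \cite{CP} are improved, for every $q$. In Theorem \ref{main} we show that
$$
\cA_q(2n,4;n)\ \ge\ q^{n(n-1)}+\gb{n}{2}q^{n(n-3)}+\gb{n}{4}q^{n(n-5)}+\cdots .
$$
The codewords come from the solution spaces of equations $P(y)=f(x)$, where $P$ is a subspace polynomial and $f$ is a linearized polynomial of small degree. Thus the polynomials of a Gabidulin code are replaced by quotients of polynomials. In the Hamming metric, the passage from polynomials to rational functions is familiar from \cite{Elkies}. The method also applies to other dimensions and distances (Proposition \ref{general}).

In Theorem \ref{solids} we exceed \eqref{old} by $q^7+q^6+q^5$. We remove $q^8$ solids from a lifted MRD code and replace them by generators of the opposite system on $q^2$ hyperbolic quadrics. The idea of such an exchange is due to Honold, Kiermaier and Kurz \cite{HKK}, who applied it to planes of $\PG(5,q)$; see also \cite{CP0,AHL}. The new points are that $q^2$ exchanges can be made at once in $\PG(7,q)$, and that as many solids meeting $S$ in a line can be kept as in \eqref{old}.

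For $q=2$ the first values are as follows.
\begin{center}
\begin{tabular}{c|r|r|r}
 & parallel code & a later bound & this paper\\ \hline
$\cA_2(8,4;4)$ & $4622$ & $4801$ \cite{BOW} & $5021$\\
$\cA_2(10,4;5)$ & $1178312$ & see Section \ref{compare} & $1207327$\\
$\cA_2(12,4;6)$ & $1212418496$ & $1214572992$ \cite{LCWT} & $1244439233$
\end{tabular}
\end{center}
We do not determine $\cA_q(2n,4;n)$, even asymptotically. The remaining gap is described in Section \ref{compare}. Each statement below is placed at the end of the argument that proves it.

\section{The geometric setting}

\subsection{A distinguished subspace}

Let $F=\GF(q^n)$, and regard $V=F\times F$ as a $2n$--dimensional space over $\GF(q)$. Let $\Tr:F\to\GF(q)$ be the trace. For a subspace $A$ of $F$ put $A^\perp=\{x\in F: \Tr(xa)=0\mbox{ for all }a\in A\}$. Let $S=\{0\}\times F$, and let $\pi(x,y)=x$. For a subspace $U$ of $V$ put $\kappa(U)=\{y:(0,y)\in U\}$, and call $\dim\kappa(U)$ the {\em type} of $U$. Since $\dim U=\dim\kappa(U)+\dim\pi(U)$, any two subspaces satisfy
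\begin{equation}\label{basic}
\dim(U\cap U')\le\dim\big(\kappa(U)\cap\kappa(U')\big)+\dim\big(\pi(U)\cap\pi(U')\big).
\end{equation}
Bounding the right hand side by $\dim\kappa(U)+\dim\pi(U')$ gives the following standard fact.

\begin{lemma}\label{types}
Two $k$--subspaces of types $i<i'$ meet in dimension at most $k-(i'-i)$.
\end{lemma}

\subsection{Linearized polynomials}

Let $R$ be the ring of the polynomials $\sum_j a_jX^{q^j}$ with $a_j\in F$, under addition and composition. They are formal polynomials, not reduced modulo $X^{q^n}-X$. We write $fg$ for $f(g(X))$. We write $\deg f$ for the largest $j$ with $a_j\ne0$, and put $\deg 0=-\infty$. We use the following classical facts \cite{Ore1,Ore2}.
\begin{itemize}
\item We have $\deg fg=\deg f+\deg g$. Hence $R$ has no zero divisors, and its units are the polynomials $cX$ with $c\ne0$.
\item Division with remainder is possible on either side. Hence every right ideal of $R$ is principal.
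\item A nonzero $f\in R$ induces a linear map of $F$, with $\dim\ker f\le\deg f$.
\item For a subspace $A$ of $F$, the polynomial $P_A=\prod_{a\in A}(X-a)$ is the only monic element of $R$ of degree $\dim A$ that vanishes on $A$. Hence $P_E=P_{P_A(E)}P_A$ whenever $A\subseteq E$.
\end{itemize}

By a {\em pair} $(A,f)$ we mean a subspace $A$ of $F$ together with an element $f$ of $R$. To a pair we attach the subspace
$$
Z(A,f)=\{(x,y)\in V: P_A(y)=f(x)\},
$$
for which $\kappa(Z(A,f))=A$. Its dimension may exceed $n$, and we deal with this by cancelling common factors.

Write $P_AR+fR=LR$, so that $P_A=Lg_0$ and $f=Lf_0$ for some $g_0,f_0\in R$. The generator $L$ is unique up to a unit on the right, and we fix it by requiring $g_0$ to be monic. We have
$$
\dim A\le\dim\ker L+\dim\ker g_0\le\deg L+\deg g_0=\dim A,
$$
so equality holds throughout. Thus $\dim\ker L=\deg L$, and $g_0=P_{A_0}$, where $A_0=\ker g_0\subseteq A$. We call $(A_0,f_0)$ the {\em reduction} of $(A,f)$.

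Cancelling $L$ gives $P_{A_0}R+f_0R=R$. So there are $a,b\in R$ with $P_{A_0}a+f_0b=X$, and the map $(x,y)\mapsto P_{A_0}(y)-f_0(x)$ from $V$ to $F$ is onto. Its kernel $Z(A_0,f_0)$ therefore has dimension $n$, and it is clearly contained in $Z(A,f)$. Finally, $A$ and $A_0$ determine $L$ through $P_A=LP_{A_0}$, and then $f=Lf_0$. We summarize.

\begin{lemma}\label{reduction}
Let $(A_0,f_0)$ be the reduction of $(A,f)$. Then $A_0\subseteq A$, and $Z(A_0,f_0)$ is an $n$--subspace of $Z(A,f)$. The polynomial $f$ is determined by $A$ and $(A_0,f_0)$.
\end{lemma}

Now let $(A,f)$ and $(A',f')$ be pairs with $\dim A=\dim A'=i$ and $\deg f,\deg f'\le t$. Denote their common left factors by $L,L'$ and their reductions by $(A_0,f_0)$, $(A_0',f_0')$. Put $e=i-\dim(A\cap A')$. Since $\dim(A+A')=i+e$, there are $u,u'\in R$ of degree $e$ with
$$
uP_A=u'P_{A'}=P_{A+A'} .
$$
Let $w=uf-u'f'$, so that $\deg w\le e+t$.

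Suppose that $w=0$. Then
$$
uLR=uP_AR+ufR=u'P_{A'}R+u'f'R=u'L'R ,
$$
so $uL=u'L'\gamma$ for a unit $\gamma$. Cancelling $u'L'$ in $uP_A=u'P_{A'}$ and in $uf=u'f'$ gives $\gamma P_{A_0}=P_{A_0'}$ and $\gamma f_0=f_0'$. Both subspace polynomials are monic, so $\gamma=X$ and the two reductions coincide.

Hence, if the reductions differ, then $w\ne0$. Let $W=Z(A,f)\cap Z(A',f')$. Every $(x,y)\in W$ satisfies
$$
w(x)=u(P_A(y))-u'(P_{A'}(y))=0 ,
$$
so $\dim\pi(W)\le e+t$. Also $\kappa(W)=A\cap A'$ has dimension $i-e$. Adding the two dimensions, we obtain the main tool of Section \ref{construction}.

\begin{lemma}\label{meet}
Let $\dim A=\dim A'=i$ and $\deg f,\deg f'\le t$. If $(A,f)$ and $(A',f')$ have different reductions, then $\dim\big(Z(A,f)\cap Z(A',f')\big)\le i+t$.
\end{lemma}

\subsection{A family of hyperbolic quadrics in $\PG(7,q)$}\label{quadrics}

We recall some properties of a hyperbolic quadratic form on a space of dimension $2m$; see \cite{HT,Taylor}. Its {\em generators} are the totally singular $m$--subspaces, and they fall into two systems. Two generators are in the same system if and only if the dimension of their intersection is congruent to $m$ modulo $2$. A totally singular $(m-1)$--subspace lies on exactly one generator of each system. Exactly $q^{m(m-1)/2}$ generators are disjoint from a given one.

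In this subsection $n=4$, and $\tr$ is the trace from $\GF(q^2)$ to $\GF(q)$. For $c\in\GF(q^2)$ define quadratic forms on $F$ and on $V$ by
$$
N_c(x)=\tr(c\,x^{q^2+1}),\qquad Q_c(x,y)=\Tr(xy)-N_c(x).
$$
The polar form of $Q_c$ is non--degenerate, as one sees by testing first against $S$ and then against $F\times\{0\}$. Since $S$ is totally singular, $Q_c$ is hyperbolic and $S$ is a generator.

Let $c\ne0$, and suppose that $N_c$ vanishes on a line $\langle x,xz\rangle$, where $x\neq 0$ and $z\notin\GF(q)$. The kernel of $s\mapsto\tr(cs)$ has dimension $1$. It contains $x^{q^2+1}\ne0$, as well as $(xz)^{q^2+1}$ and $(x(z+1))^{q^2+1}$. So $z^{q^2+1}$ and $(z+1)^{q^2+1}$ lie in $\GF(q)$, and hence so does $z+z^{q^2}$. Then $z$ is a root of a quadratic over $\GF(q)$, so $z^{q^2}=z$, and both $z^2$ and $2z$ lie in $\GF(q)$. In any characteristic this forces $z\in\GF(q)$, a contradiction.

Next let $\cL$ be the set of the graphs $\{(x,h(x)):x\in F\}$ of the $q^{12}$ polynomials
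$$
h=h_1X^q+h_2X^{q^2}+h_3X^{q^3},\qquad h_1,h_2,h_3\in F .
$$
A nonzero $h$ of this form is the composite of $X^q$ with a polynomial of degree at most $2$, so $\dim\ker h\le2$. Thus $\cL$ is a lifted MRD code. We have
$$
\Tr(xh(x))=\Tr\big((h_1+h_3^q)x^{q+1}\big)+\tr\big((h_2+h_2^{q^2})x^{q^2+1}\big).
$$
Hence the $q^6$ members of $\cL$ with $h_1+h_3^q=0$ and $h_2+h_2^{q^2}=c$ are generators of $Q_c$. Denote this set by $\cR_c$. Since exactly $q^6$ generators are disjoint from $S$, the set $\cR_c$ contains all of them.

Finally, let $\cG_c$ be the set of the generators of $Q_c$ of type $1$. Let $U\in\cG_c$ and $\kappa(U)=\langle a\rangle$. Then $U$ is orthogonal to $(0,a)$, so $\pi(U)\subseteq\langle a\rangle^\perp$, and equality holds by dimension. For a fixed point $\langle a\rangle$, these $U$ correspond to the generators of the quotient hyperbolic space of dimension $6$ that are disjoint from the image of $S$. There are $q^3$ of them. We collect these facts.

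\begin{lemma}\label{family}
Let $c\in\GF(q^2)$.
\begin{enumerate}
\item[(a)] If $c\ne0$, then $N_c$ does not vanish identically on any line of $F$.
\item[(b)] The generators of $Q_c$ disjoint from $S$ form a subset $\cR_c$ of $\cL$ of size $q^6$. The sets $\cR_c$ are pairwise disjoint.
\item[(c)] The set $\cG_c$ has $q^3(q^3+q^2+q+1)$ members, and each of them satisfies $\pi(U)=\kappa(U)^\perp$.
\end{enumerate}
\end{lemma}

\section{The construction}\label{construction}

\subsection{Codes in $\PG(2n-1,q)$}

Fix $i$ with $0\le i\le n-1$. Call a pair $(A,f)$ {\em admissible} if $\dim A=i$ and $\deg f\le n-2-i$. For $i=n-1$ this means $f=0$. There are $\gb{n}{i}q^{n(n-1-i)}$ admissible pairs, and we attach a codeword to each of them.

Let $\rho=(A_0,f_0)$ be the reduction of some admissible pair. Put $D_\rho=Z(A_0,f_0)$ and $i_0=\dim A_0$. By Lemma \ref{reduction}, $D_\rho$ has dimension $n$, so $\pi(D_\rho)$ has dimension $n-i_0$. The number of $i$--subspaces of $F$ containing $A_0$ is $\gb{n-i_0}{i-i_0}$. The number of $(n-i)$--subspaces of $\pi(D_\rho)$ is $\gb{n-i_0}{n-i}$, which is the same. Choose once and for all a bijection $\sigma_\rho$ from the first set to the second.

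For an admissible pair $(A,f)$ with reduction $\rho$, define
$$
U(A,f)=(\{0\}\times A)+\{(x,y)\in D_\rho: x\in\sigma_\rho(A)\}.
$$
Then $\kappa(U(A,f))=A$ and $\pi(U(A,f))=\sigma_\rho(A)$, so $U(A,f)$ is an $n$--subspace of type $i$. By Lemma \ref{reduction} it is contained in $Z(A,f)$. When the pair is its own reduction, $U(A,f)$ is simply $Z(A,f)$.

Let $(A,f)$ and $(A',f')$ be distinct admissible pairs, with codewords $U$ and $U'$. If their reductions differ, then Lemma \ref{meet} with $t=n-2-i$ gives $\dim(U\cap U')\le n-2$. If they have the same reduction $\rho$, then $A\ne A'$ by Lemma \ref{reduction}, and so $\sigma_\rho(A)\ne\sigma_\rho(A')$. In this case \eqref{basic} gives
$$
\dim(U\cap U')\le(i-1)+(n-i-1)=n-2 .
$$
Hence the subspaces $U(A,f)$ are distinct and form a code $\cC_i$ with the required distance. The code $\cC_0$ is a lifted Gabidulin code.

Now take the union of the codes $\cC_i$ with $i$ even, and add $S$ if $n$ is even. By Lemma \ref{types}, members of different types meet in dimension at most $n-2$. This establishes our first theorem.

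\begin{theorem}\label{main}
For every $n\ge4$ and every prime power $q$ there exists a $(2n,M,4;n)_q$ constant--dimension subspace code with
$$
M=\sum_{j=0}^{\lfloor (n-1)/2\rfloor}\gb{n}{2j}\,q^{\,n(n-1-2j)}+\varepsilon ,
$$
where $\varepsilon=1$ if $n$ is even and $\varepsilon=0$ if $n$ is odd.
\end{theorem}

\subsection{Comparison with other bounds}\label{compare}

Let $n\ge5$. In this subsection the $O$--notation refers to fixed $n$ and growing $q$.

Let $\nu_j$ be the number of $h\in R$ with $\deg h\le n-2$ and $\dim\ker h=j$. The parallel code has $q^{n^2-n}+\sum_{j\ge2}\nu_j$ members. The polynomials $h$ that vanish on a given line $A$ are the products $uP_A$ with $\deg u\le n-4$. Counting the pairs $(A,h)$ in two ways gives
$$
\gb{n}{2}q^{n(n-3)}=\sum_{j\ge2}\gb{j}{2}\,\nu_j .
$$
So the code of Theorem \ref{main} exceeds the parallel code by at least $(q^2+q)\nu_3$. By the rank distribution of MRD codes \cite[Theorem 5.6]{Delsarte}, this number is $q^{n^2-n-7}(1+O(q^{-1}))$.

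By contrast, the further codewords of \cite{CP} number $O(q^{n(n-1)/2+1})$. Also, a codeword meeting both $S$ and $S'$ in at least a line contains one of $\gb{n}{2}^2$ solids. So at most
$$
\gb{n}{2}^2\cA_q(2n-4,4;n-4)=O(q^{n^2-n-8})
$$
such codewords can be inserted, by any method. For $n=5$ this bound is $\gb{5}{2}^2$, which for every $q$ is smaller than $(q^2+q)\nu_3=(q^2+q)(q^5-1)\gb{5}{2}$.

If instead $q$ is fixed and $n\to\infty$, the size $M$ in Theorem \ref{main} satisfies
$$
\frac{M}{q^{n^2-n}}\ \longrightarrow\ \sum_{j\ge0}\frac{q^{-4j^2}}{(1-q^{-1})(1-q^{-2})\cdots(1-q^{-2j})}.
$$
For $q=2$ this limit is about $1.1667$. The corresponding values are about $1.1336$ for the parallel code and $1.7314$ for the upper bound \eqref{packing}.

We now compare Theorem \ref{main} with the best that a code containing a lifted MRD code can achieve. The following argument is standard; see \cite{ES,Heinlein}. There are $\gb{n}{1}q^{n^2-n}$ subspaces of dimension $n-1$ disjoint from $S$, so a lifted MRD code covers all of them. Every further codeword therefore has type at least $2$ and contains a line of $S$. The codewords through a given line form a code in the quotient space. Hence we have the following bound.

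\begin{prop}\label{upper}
A $(2n,M,4;n)_q$ code that contains a lifted MRD code satisfies
$$
M\le q^{n^2-n}+\gb{n}{2}\,\cA_q(2n-2,4;n-2).
$$
\end{prop}

\begin{remark}
{\rm The number $q^{n(n-3)}$ is the size of a lifted MRD code with parameters $(2n-2,4;n-2)_q$. So Theorem \ref{main} puts that many codewords through every line of $S$ simultaneously. By \eqref{packing}, $\cA_q(2n-2,4;n-2)\le q^{n(n-3)}(1+O(q^{-2}))$. Thus our code is within $O(q^{n^2-n-6})$ of the largest code containing a lifted MRD code. We have not closed this gap. Without the restriction the gap is wider: \eqref{packing} leaves room for a second term $q^{n^2-n-2}$, whereas ours is $q^{n^2-n-4}$.}
\end{remark}

\subsection{Other parameters}

Let $2\le\delta\le k\le n$. Fix a $k$--subspace $Y$ of $F$, and work in the $(n+k)$--dimensional space $Y\times F$. Let $i$ be a multiple of $\delta$ with $0\le i\le k-\delta$. Consider the pairs $(A,f)$ with
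$$
\dim A=i,\qquad \deg f\le k-\delta-i,\qquad P_A(F)+f(Y)=F .
$$
By the last condition, $Z(A,f)\cap(Y\times F)$ is a $k$--subspace, and its type is $i$. The same condition shows that the common left factor $L$ maps $F$ onto $F$. So $\deg L=\dim\ker L=0$, and the pair is its own reduction. By Lemmas \ref{meet} and \ref{types}, the $k$--subspaces obtained from all these pairs, for all such $i$, meet pairwise in dimension at most $k-\delta$.

It remains to count the pairs. Fix $A$. The subspace $P_A(F)$ has codimension $i$, so it lies in $(q^i-1)/(q-1)$ hyperplanes $\langle c\rangle^\perp$ of $F$. For each of them, the linear map that sends $f$ to the functional $x\mapsto\Tr(cf(x))$ on $Y$ is onto, as the polynomials $f=aX$ already show. So exactly a fraction $q^{-k}$ of the polynomials $f$ satisfy $f(Y)\subseteq\langle c\rangle^\perp$. Discarding these polynomials leaves the following bound.

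\begin{prop}\label{general}
For $2\le\delta\le k\le n$,
$$
\cA_q(n+k,2\delta;k)\ \ge\sum_{\substack{0\le i\le k-\delta\\ \delta\mid i}}\gb{n}{i}\,q^{\,n(k-\delta-i+1)}\left(1-\frac{q^i-1}{(q-1)q^k}\right).
$$
\end{prop}

For example $\cA_2(14,6;7)\ge34542667136$, whereas the analogue of the parallel code \cite{XC} has $34532238024$ members.

\section{The case of $\PG(7,q)$}

For $n=4$ we can do better than any code containing a lifted MRD code. We keep the notation of Section \ref{quadrics}, and put
$$
\cL'=\cL\setminus\bigcup_c\cR_c,\qquad \cG=\bigcup_c\cG_c ,
$$
where $c$ runs over $\GF(q^2)$. We must show that the solids we choose meet pairwise in at most a line.

\medskip\noindent{\em The exchange.}
The members of $\cG_c$ meet $S$ in odd dimension, so they all belong to the system of $Q_c$ that does not contain $S$. Two of them therefore meet in dimension $0$ or $2$.

Let $U\in\cG_c$ and $U'\in\cG_{c'}$ with $c\ne c'$, and put $W=U\cap U'$. The form $Q_c-Q_{c'}=N_{c'-c}\circ\pi$ vanishes on $W$, so $\dim\pi(W)\le1$ by Lemma \ref{family}(a). Since $\dim\kappa(W)\le1$, we get $\dim W\le2$. In particular the sets $\cG_c$ are pairwise disjoint.

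Suppose that $U\in\cG_c$ meets some $\Gamma\in\cL$ in a $3$--subspace $W$. Then $W$ is totally singular for $Q_c$, so it lies on a generator $\Gamma'$ in the system of $S$. The dimension of $\Gamma'\cap S$ is even, and it is at most $1$ because $W\cap S=0$. So $\Gamma'\cap S=0$, and $\Gamma'\in\cR_c\subseteq\cL$ by Lemma \ref{family}(b). Since $\Gamma$ and $\Gamma'$ are members of $\cL$ that both contain $W$, they are equal. Hence $\Gamma\notin\cL'$.

It follows that $\cL'\cup\cG$ is a code. By Lemma \ref{family}, its size is
$$
q^{12}-q^8+q^5(q^3+q^2+q+1)=q^{12}+q^5(q^2+q+1).
$$

\medskip\noindent{\em The solids of type $2$.}
The lines of $\PG(F)=\PG(3,q)$ can be partitioned into $q^2+q+1$ spreads \cite{Beutelspacher,Denniston}. Each spread consists of $q^2+1$ pairwise disjoint lines. Fix such a partition. Its use at this point follows \cite{ES}; see also \cite{CKMP}.

Let $(A,C)$ be an ordered pair of lines, possibly equal, in the same spread. Every linear map $f:C^\perp\to F/A$ defines a solid
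$$
U_f=\{(x,y): x\in C^\perp,\ y+A=f(x)\},
$$
with $\kappa(U_f)=A$ and $\pi(U_f)=C^\perp$. Choose a set $\cM_{A,C}$ of $q^2$ such maps whose pairwise differences are invertible. For $A\ne C$ any such set will do, for instance a copy of $\GF(q^2)$ in the $2\times2$ matrices. For $A=C$ the choice is made below. Let $\cD$ be the set of all the solids $U_f$ with $f\in\cM_{A,C}$, for all these pairs $(A,C)$. Then
$$
|\cD|=q^2(q^2+1)^2(q^2+q+1).
$$

Two members of $\cD$ that come from the same pair meet exactly in $\{0\}\times A$. Suppose that they come from distinct pairs $(A,C)$ and $(A',C')$. If $A=A'$, then $C$ and $C'$ are distinct lines of one spread, so $C^\perp\cap C'^\perp=0$. Likewise, if $C=C'$, then $A\cap A'=0$. If $A\ne A'$ and $C\ne C'$, then both terms on the right of \eqref{basic} are at most $1$. In every case the two solids meet in at most a line. So $\cD$ is a code.

\medskip\noindent{\em The choice of $\cM_{A,A}$.}
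Put $B=A^\perp$, and let $\cB$ be the $4$--dimensional space of bilinear forms on $B$. The rule $\beta_f(x,x')=\Tr(xf(x'))$ is well defined and identifies the linear maps $f:B\to F/A$ with $\cB$. The invertible maps correspond to the non--degenerate forms. The degenerate forms make up a hyperbolic quadric of $\PG(\cB)$, whose tangent planes are the planes $\{\beta:\beta(u,v)=0\}$ with $u,v\in B\setminus\{0\}$.

Every quadratic form on $B$ can be written as $x\mapsto\beta(x,x)$, and $\beta$ is unique up to the $1$--dimensional space of alternating forms. The restrictions to $B$ of the forms $N_c$ make up a space of dimension at most $2$. Hence
$$
\cH_0=\{\beta\in\cB:\ \mbox{there is $c$ with }\beta(x,x)=N_c(x)\mbox{ for all }x\in B\}
$$
is a subspace of dimension at most $3$. Choose a $3$--subspace $\cH$ of $\cB$ containing $\cH_0$.

The plane $\cH$ is not tangent. Indeed, suppose that $\beta(u,v)=0$ for all $\beta\in\cH$. Since $\cH_0$ contains a nonzero alternating form, $v$ is a multiple of $u$. Then $N_c(u)=0$ for every $c$, which is impossible because $u^{q^2+1}\ne0$.

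So $\cH$ meets the quadric in a non--degenerate conic, and contains a line $\cM$ external to it. Thus $\cM$ is a $2$--subspace of $\cH$ whose nonzero elements are non--degenerate. Choose $\beta_0\in\cB\setminus\cH$ and put $\cM_{A,A}=\beta_0+\cM$. This set has $q^2$ elements, its pairwise differences are invertible, and it is disjoint from $\cH_0$.

\medskip\noindent{\em Compatibility of $\cG$ and $\cD$.}
Let $U\in\cG_c$, with $\kappa(U)=\langle a\rangle$, so that $\pi(U)=\langle a\rangle^\perp$ by Lemma \ref{family}(c). Let $U_f\in\cD$ come from the pair $(A,C)$. Suppose that $W=U\cap U_f$ has dimension at least $3$.

Since $\dim\kappa(W)\le1$ and $\dim\pi(W)\le2$, we must have $\kappa(W)=\langle a\rangle$ and $\pi(W)=C^\perp$. The first equality gives $a\in A$. The second gives $C^\perp\subseteq\langle a\rangle^\perp$, that is, $a\in C$. As $A$ and $C$ lie in the same spread, $A=C$.

The form $Q_c$ vanishes on $W$, and $\pi(W)=A^\perp$. Therefore $\Tr(xf(x))=N_c(x)$ for all $x\in A^\perp$. This says that $\beta_f\in\cH_0$, contrary to the choice of $\cM_{A,A}$. Hence a member of $\cG$ and a member of $\cD$ meet in at most a line.

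\medskip
The members of $\cL'$, $\cG$, $\cD$ and $\{S\}$ have types $0$, $1$, $2$ and $4$, respectively. In all the cases not yet treated the types differ by at least $2$, and Lemma \ref{types} applies. So $\cL'\cup\cG\cup\cD\cup\{S\}$ is a code, and our second theorem follows.

\begin{theorem}\label{solids}
For every prime power $q$ there exists an $(8,M,4;4)_q$ constant--dimension subspace code with
$$
M=q^{12}+q^5(q^2+q+1)+q^2(q^2+1)^2(q^2+q+1)+1 .
$$
\end{theorem}

\begin{cor}
For every prime power $q$,
$$
\cA_q(8,4;4)\ge q^{12}+q^8+2q^7+4q^6+3q^5+3q^4+q^3+q^2+1 .
$$
In particular $\cA_2(8,4;4)\ge5021$ and $\cA_3(8,4;4)\ge546301$.
\end{cor}

\begin{remark}
{\rm By the result of \cite{ES} quoted after \eqref{old}, it follows that for no $q$ does an $(8,M,4;4)_q$ code of maximum size contain a lifted MRD code. We do not know whether the same holds for $(2n,M,4;n)_q$ codes with $n\ge5$. Theorem \ref{solids} also carries over to larger ambient spaces through the lifting inequality $\cA_q(8+m,4;4)\ge q^{3m}\cA_q(8,4;4)$, valid for $m\ge4$; see \cite{Kurz}. For instance $\cA_2(12,4;4)\ge20566016$.}
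\end{remark}

\end{document}
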